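\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\Large}
\subsectionfont{\large}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DKL}{D_{\mathrm{KL}}}
\newcommand{\mus}{\mu_{\mathfrak s}}
\newcommand{\las}{\lambda_{\mathfrak s}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}}

\begin{document}

\title{\normalsize\bfseries A SHORT PROOF OF THE BREAKTHROUGH TRAP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mud26} shows that after a surprising success, an agent who fears
misspecification may refuse to keep innovating under \textit{every} contract.
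We prove this theorem with one inequality and one limit. Nature can
\textit{replay} against innovation the distribution she would choose against
routine work, and then the contract cancels from the incentive constraint. The
resulting bound is exact, so it also gives a converse. The same inequality,
with a short contraction argument, proves that paper's long-run speed limit
without its assumption of a unique best-fitting model.
\end{abstract}

{\noindent\small\textit{[\dots] it is an error to believe that rigor in the
proof is the enemy of simplicity.}\par\hfill-- \citet{hilbert02}}

\section{Introduction}

A principal can normally induce a costly action by paying enough for the
outcomes that the action makes more likely. \citet{mud26} shows that this can
fail when the agent distrusts the models that describe his task. In his main
result, an early success that the models explain poorly raises the agent's
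distrust so much that no contract induces further innovation. He calls this a
\textit{breakthrough trap}. We give a simpler proof of this result.

For intuition, think of a scientist who evaluates a bonus scheme as if Nature
will choose the distribution of outcomes against him, paying a penalty for
departing from his model. Suppose Nature would choose $r$ if he did routine
work. She can choose the same $r$ if he innovates. His expected pay is then
identical under the two actions, whatever the scheme. So innovation can gain
him no more than the difference between Nature's two penalties. For entropy
penalties, that difference is an average of log-likelihood ratios, divided by
his level of distrust.

This observation is Lemma \ref{lem:replay}, and the breakthrough trap (Theorem
\ref{thm:trap}) follows by taking a limit in it. The proof solves no
optimization problem over contracts and does not need a closed form for the
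agent's utility. The bound is also tight (Proposition \ref{prop:exact}), which
shows that the theorem's threshold cannot be lowered (Corollary
\ref{cor:sharp}). We then use the lemma to reprove the second main result of
\citet{mud26}, a bound on the long-run frequency of innovation, and extend it
to the case where the two models fit equally well (Theorem \ref{thm:speed}).

\par\noindent--- \textit{Related Work}: The framework and both theorems are due
to \citet{mud26}, whose proofs are the only earlier ones we know. Comparing
variational preferences through their penalties is a standard idea
\citep{mmr06}; our contribution is to apply it across the two actions. Section
\ref{sec:compare} compares the proofs, and Section \ref{sec:lit} lists what we
borrow.

\par\noindent--- \textit{Outline}: Section \ref{sec:model} recalls the model.
Section \ref{sec:trap} treats the trap and Section \ref{sec:speed} the speed
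limit. Section \ref{sec:end} concludes. The Appendix contains complete proofs,
none of which uses a result of \citet{mud26}.

\section{Framework}\label{sec:model}

We recall the two-period model of \citet[Section 2]{mud26}.

\head{Actions and models}
In each period, the agent privately chooses routine work ($a=1$, at cost
$c^1=0$) or innovation ($a=2$, at cost $c^2=k>0$). The outcome lies in
$Y=\{0,1\}$, with $1$ denoting success. Routine work has one model $q^1$, with
$q^1(1)=p$. Innovation has two models, $Q=\{q_L,q_H\}$, with
$q_i(1)=\theta_i$ and $0<\theta_L<p<\theta_H<1$. The prior $\mu_1$ gives
weight $m\in(0,1)$ to $q_H$.

\head{Preferences}
At misspecification concern $\lambda>0$, the value of a utility vector
$x\in\R^Y$ under model $q$ is the multiplier criterion of \citet{hs01},
\begin{equation}\label{eq:g}
g_q(x;\lambda):=\min_{r\in\Delta(Y)}
\Big\{\E_r[x]+\frac1\lambda\DKL(r\|q)\Big\},
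\qquad
\DKL(r\|q):=\sum_y r(y)\log\frac{r(y)}{q(y)},
\end{equation}
with $0\log0=0$. All models have full support, so the objective is continuous
and the minimum is attained. Given a belief $\mu\in\Delta(Q)$, routine work is
worth $g_{q^1}(x;\lambda)$ and innovation is worth $\G(x;\mu,\lambda)-k$, where
$\G(x;\mu,\lambda):=\sum_{q\in Q}\mu(q)g_q(x;\lambda)$ is the average robust
control criterion of \citet{chmm25}. The \textit{incentive gap} and the
\textit{incentive capacity} are
\[
M(\mu,\lambda;x):=\G(x;\mu,\lambda)-g_{q^1}(x;\lambda),
\qquad
C(\mu,\lambda):=\sup_{x\in\R^Y}M(\mu,\lambda;x).
\]

\head{Updating}
A \textit{breakthrough} is the history $(a_1=2,y_1=1)$. After it, Bayes' rule
and the likelihood-ratio rule of \citet{lanzani25} put the agent in the state
$(\mus,\las)$, where
\begin{equation}\label{eq:state}
\mus(q_L)=\frac{(1-m)\theta_L}{m\theta_H+(1-m)\theta_L},
\qquad
\las=-\frac1\gamma\log\max_{q\in Q}q(1)=-\frac{\log\theta_H}{\gamma},
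\end{equation}
and $\gamma>0$ is a parameter.\footnote{\citet{mud26} also writes this state as
$(\mu_2(\cdot|y_1=1),\lambda_2(1))$.} Note that $\las$ is positive and does not
depend on $\theta_L$.

\head{Contracts}
A dynamic contract specifies utility payments $x_1(y_1)$ and $x_2(y_1,y_2)$. In
a subgame-perfect equilibrium, the agent optimizes at every history. In
particular, after a breakthrough he chooses a best action for the vector
$x_2(1,\cdot)$ in state $(\mus,\las)$. The principal's profit is $y_1+R_2y_2$
less wages, where
\[
R_2:=1+(\xi-1)\mathbf 1\{a_1=2,\ y_1=1,\ a_2=2\}.
\]
The scale-up multiplier $\xi>1$ appears nowhere else in the model.

\section{Breakthrough Trap}\label{sec:trap}

\subsection{Impossibility result}

The following is Theorem 1 of \citet{mud26}.

\begin{theorem}[Breakthrough trap]\label{thm:trap}
Hold $(p,\theta_H,m,k,\gamma,\xi)$ fixed and suppose that
\[
\las>\lambda^*:=\frac1k\log\frac{1-p}{1-\theta_H}.
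\]
Then there is a $\bar\theta_L\in(0,p)$ such that $C(\mus,\las)<k$ whenever
$0<\theta_L<\bar\theta_L$. For these $\theta_L$, every dynamic contract and
every subgame-perfect equilibrium it induces have two properties:
\begin{enumerate}
\item[(1)] the agent does not innovate after a breakthrough;
\item[(2)] the principal's expected profit does not depend on $\xi$.
\end{enumerate}
\end{theorem}

The proof rests on the average log-likelihood ratio of an outcome, and on its
largest value:
\begin{equation}\label{eq:K}
\ell_\mu(y):=\sum_{q\in Q}\mu(q)\log\frac{q^1(y)}{q(y)},
\qquad
K(\mu):=\max_{y\in Y}\ell_\mu(y).
\end{equation}
Replaying Nature's choice gives $\lambda C(\mu,\lambda)\le K(\mu)$. As
$\theta_L\downarrow0$, a success all but rules out $q_L$, and so
\[
\las C(\mus,\las)\ \le\ K(\mus)\ \longrightarrow\ k\lambda^*\ <\ k\las .
\]
Appendix \ref{app:trap} verifies the inequality and the limit. The next two
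results are not needed for the theorem. They show that the argument loses
nothing.

\begin{proposition}\label{prop:exact}
For every $\mu\in\Delta(Q)$ and $\lambda>0$, we have
$C(\mu,\lambda)=K(\mu)/\lambda$. This holds for any finite $Y$ and $Q$,
provided $q^1$ and all models in $Q$ have full support.
\end{proposition}

Thus, the principal approaches her capacity by punishing a single outcome ever
more severely, namely the one that on average points most strongly to routine
work.

\begin{corollary}\label{cor:sharp}
Theorem \ref{thm:trap} holds under the weaker hypothesis $\las\ge\lambda^*$,
with a cutoff $\bar\theta_L$ that depends only on $(p,\theta_H,m)$. If instead
$\las<\lambda^*$, then for all sufficiently small $\theta_L$, some contract
makes innovation strictly optimal after a breakthrough.
\end{corollary}

\subsection{Discussion of the two proofs}\label{sec:compare}

\noindent\textbf{Method.}
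The original proof \citep[Appendix B.2]{mud26} is also elementary, but it first
computes the capacity of each model separately. It passes to the exponential
formula for $g_q$, normalizes the contract with a translation lemma, changes
variables, signs a derivative, and compares two boundary limits. It then
determines which boundary is relevant for each model and adds the two bounds.
The single inequality \eqref{eq:replay} replaces all of these steps. The two
proofs share the final use of $\theta_L\log\theta_L\to0$.

\head{Illustration}
Treating the models separately also loses information, because the best
contract for $q_H$ punishes failure while the best contract for $q_L$ punishes
success. Our argument uses one distribution $r$ for both models, so it averages
before it maximizes. Take the example in \citet[Section 3.1.1]{mud26}:
\[
(p,\theta_H,\theta_L,m,\gamma,k)=(0.40,\ 0.45,\ 0.02,\ 0.50,\ 0.40,\ 0.05).
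\]
The upper bound in the original proof is about $0.107>k$, so it does not detect
the trap. In contrast, $\ell_{\mus}(0)\approx0.0624$,
$\ell_{\mus}(1)\approx0.0147$ and $\las\approx1.996$ give
$K(\mus)/\las\approx0.031<k$, which is the capacity reported there.

\section{Long-Run Speed Limit}\label{sec:speed}

We now turn to the infinite-horizon model of \citet[Section 5 and Appendix
E.2]{mud26}.

\head{Environment}
Each action draws a fresh outcome from its own fixed true distribution. Let
$p_*$ be the true distribution under innovation. Put
$D_*:=\min_{q\in Q}\DKL(p_*\|q)$, and let $Q_*$ be the set of minimizers. The
models are misspecified: $D_*>0$.

\head{States}
A private history $h$ lists the actions and outcomes of $|h|$ periods. Let
$n_y$ count its innovations with outcome $y$, let $n=n_0+n_1$, and let
$\hat p(y)=n_y/n$. The agent's state is
\begin{equation}\label{eq:longstate}
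\mu(q|h)\propto\mu_1(q)\,q(0)^{n_0}q(1)^{n_1},
\qquad
\lambda(h)=\frac{n}{\gamma|h|}\min_{q\in Q}\DKL(\hat p\|q),
\end{equation}
with $\lambda(h)=0$ if $n=0$.\footnote{This is the average log-likelihood-ratio
rule. The likelihood $\prod_y r(y)^{n_y}$ is maximized over $\Delta(Y)$ at
$r=\hat p$, so the log-ratio of its maxima over $\Delta(Y)$ and over $Q$ equals
$n\min_{q\in Q}\DKL(\hat p\|q)$.} We write $\mu(h)$ for $\mu(\cdot|h)$ and set
$g_q(x;0):=\E_q[x]$.

\head{Continuation values}
A contract pays $x(\chi(h),y)$ when outcome $y$ follows $h$, where $\chi(h)$ is
the list of past outcomes. Let $\beta\in(0,1)$ be the discount factor, let
$\|\cdot\|$ be the supremum norm, and put $\G^1:=g_{q^1}$ and $\G^2:=\G$. If
$\|x\|<\infty$, the agent's value is the bounded solution of
\begin{equation}\label{eq:W}
\begin{aligned}
W(h)&=\max_{a\in\{1,2\}}\big\{\G^a\big(z^a_h;\mu(h),\lambda(h)\big)-c^a\big\},\\
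z^a_h(y)&:=x(\chi(h),y)+\beta W(h,a,y).
\end{aligned}
\end{equation}
By \eqref{eq:g}, each $\G^a$ is $1$-Lipschitz in the utility vector. The
recursion is therefore a $\beta$-contraction, so this solution exists and is
unique. In equilibrium, the agent chooses a maximizer in \eqref{eq:W} at every
history. Let $\alpha_T$ be the fraction of the first $T$ periods in which he
innovates.

\begin{theorem}[Speed limit]\label{thm:speed}
Under any bounded contract and in any equilibrium, almost surely
\[
\limsup_{T\to\infty}\alpha_T\ \le\
\alpha_*:=\frac{\gamma}{kD_*}\max_{q\in Q_*}K(\delta_q).
\]
In particular, if $\alpha_*<1$, the agent almost surely does routine work
infinitely often.
\end{theorem}

Here $\delta_q$ is the point mass on $q$. Since
$K(\delta_{q_H})=\log\frac{1-p}{1-\theta_H}$ and
$K(\delta_{q_L})=\log\frac{p}{\theta_L}$, the constant $\alpha_*$ is the one in
Theorem 2 of \citet{mud26}. That theorem also assumes that $Q_*$ is a
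singleton.

The new difficulty is that a hidden deviation changes the agent's future state.
The two actions then face different vectors $z_h^1$ and $z_h^2$, which no
longer cancel. The original proof handles this by comparing $W$, through
finite-horizon truncations, with a second recursion at a limiting state. We
instead compare $W$ with itself at histories that have the same outcomes (Lemma
\ref{lem:twins}). This requires no limiting state.

\section{Concluding Remarks}\label{sec:end}

\subsection{Related Literature}\label{sec:lit}

The replay argument has two antecedents. \citet{mmr06} rank variational
preferences by ranking their penalties pointwise, and Lemma \ref{lem:replay} is
the easy direction of that comparison with an additive constant. In classical
moral hazard, an action cannot be implemented if a cheaper mixture of actions
produces the same distribution of outcomes (\citealp{hk91}; see also
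\citealp{dfps24}). Here it is Nature who makes the two distributions equal.

Several ingredients come from \citet{mud26}. The estimate on $\mus(q_L)$ is his.
His Section 3.1.3 displays an implementability frontier equivalent to the
binary case of Proposition \ref{prop:exact}, though without proving the upper
bound. The extreme contracts in our lower bound appear in his Observation 1 and
in the proofs for his Appendix F.1. For Theorem \ref{thm:speed} we keep his
plan: the state becomes insensitive to finitely many deviations, so the static
bound applies asymptotically at innovation dates. Our changes are the direct
contraction argument and the treatment of ties. The long-run behavior of
beliefs and of misspecification concerns goes back to \citet{berk66} and
\citet{lanzani25}, respectively.

\subsection{Conclusion}

Nature can always give both actions the same distribution of pay, so incentives
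are bounded by what it costs her to do so. This bound is $K(\mu)/\lambda$.
Evaluated after one success, it gives the breakthrough trap. Evaluated along an
infinite history, it gives the speed limit.

\appendix

\section{Appendix: Proofs}

\subsection{Proof of Theorem \ref{thm:trap}}\label{app:trap}

\begin{lemma}[Replay]\label{lem:replay}
For every $\mu$, every $\lambda>0$ and every $x$, we have
$\lambda M(\mu,\lambda;x)\le K(\mu)$.
\end{lemma}

\begin{proof}
Let $r$ attain the minimum in \eqref{eq:g} for $q^1$. The same $r$ is feasible
in \eqref{eq:g} for each $q\in Q$, and $\E_r[x]$ cancels:
\begin{equation}\label{eq:replay}
\lambda\big(g_q(x;\lambda)-g_{q^1}(x;\lambda)\big)
\le\DKL(r\|q)-\DKL(r\|q^1)
=\sum_y r(y)\log\frac{q^1(y)}{q(y)}.
\end{equation}
Averaging with weights $\mu(q)$ gives
$\lambda M(\mu,\lambda;x)\le\E_r[\ell_\mu]\le K(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
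Let $\theta_L\downarrow0$. By \eqref{eq:state},
$\mus(q_L)\le\theta_L/(m\theta_H)$. Since $\theta_L\log\theta_L\to0$, the
$q_L$-term of $\ell_{\mus}(y)$ tends to zero for both outcomes, while
$\mus(q_H)\to1$. Hence
\begin{equation}\label{eq:limit}
K(\mus)\longrightarrow
\max\Big\{\log\frac{1-p}{1-\theta_H},\ \log\frac{p}{\theta_H}\Big\}=k\lambda^*.
\end{equation}
As $\las>\lambda^*$ is fixed, Lemma \ref{lem:replay} gives
$C(\mus,\las)\le K(\mus)/\las<k$ for all small $\theta_L$.

For these $\theta_L$, every contract has $M(\mus,\las;x_2(1,\cdot))<k$, so the
agent strictly prefers routine work after a breakthrough. This is (1). It
follows that $R_2=1$ almost surely, and $\xi$ enters the model only through
$R_2$. This is (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:exact} and Corollary \ref{cor:sharp}}

From here on, we also use the Gibbs variational formula
\citep[Proposition 1.4.2]{de97}: for $\lambda>0$,
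\begin{equation}\label{eq:gibbs}
g_q(x;\lambda)=-\frac1\lambda\log\sum_y q(y)e^{-\lambda x(y)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
The proof of Lemma \ref{lem:replay} uses only finiteness and full support, so
$C(\mu,\lambda)\le K(\mu)/\lambda$. Conversely, fix $y$, and let $x$ equal $0$
at $y$ and $b$ elsewhere. As $b\to\infty$, \eqref{eq:gibbs} gives
$\lambda g_q(x;\lambda)\to-\log q(y)$ for each $q\in Q\cup\{q^1\}$. Hence
$\lambda M(\mu,\lambda;x)\to\ell_\mu(y)$. Now maximize over $y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The number $\ell_{\mus}(0)$ is an average, with positive weights, of
$k\lambda^*>0$ and $\log\frac{1-p}{1-\theta_L}<0$. It is therefore less than
$k\lambda^*$. The number $\ell_{\mus}(1)$ depends only on
$(p,\theta_H,m,\theta_L)$ and tends to $\log(p/\theta_H)<0$ as
$\theta_L\downarrow0$. So it is negative for $\theta_L$ below a cutoff that
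depends only on $(p,\theta_H,m)$. For such $\theta_L$, we get
$K(\mus)<k\lambda^*$, and thus $C(\mus,\las)<k$ whenever $\las\ge\lambda^*$.

If $\las<\lambda^*$, then Proposition \ref{prop:exact} and \eqref{eq:limit}
give $C(\mus,\las)\to k\lambda^*/\las>k$. For small $\theta_L$, some vector
$x_2(1,\cdot)$ therefore has an incentive gap above $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:speed}}

We first record two continuity facts. By \eqref{eq:longstate}, a nonempty
history has $\lambda(h)=F(n_0/|h|,n_1/|h|)$, where
\[
\gamma F(u):=\sum_y u_y\log u_y-(u_0+u_1)\log(u_0+u_1)
-\max_{q\in Q}\sum_y u_y\log q(y).
\]
On the compact triangle $\{u\ge0:u_0+u_1\le1\}$, the function $F$ is uniformly
continuous and has a maximum $\Lambda$.

Next, $\G^a(z;\mu,\lambda)$ is jointly continuous. Indeed, each
$g_q(z;\lambda)$ is $1$-Lipschitz in $z$, and it is continuous in $\lambda\ge0$
by \eqref{eq:gibbs} and l'H\^opital's rule at zero. So $\G^a$ is uniformly
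continuous on $[-B,B]^Y\times\Delta(Q)\times[0,\Lambda]$, where
$B:=\|x\|+\|W\|$. This set contains all the arguments that occur in
\eqref{eq:W}.

Let $S(h):=\log\big(\mu(q_H|h)/\mu(q_L|h)\big)$ denote the posterior log-odds.

\begin{lemma}\label{lem:twins}
If a sequence of histories $(h^i)$ satisfies $|h^i|\to\infty$ and
$|S(h^i)|\to\infty$, then $\|z^2_{h^i}-z^1_{h^i}\|\to0$.
\end{lemma}

\begin{proof}
Call $h$ and $h'$ \textit{$j$-twins of $h^i$} if each extends $h^i$ by $j$
periods and $\chi(h)=\chi(h')$. Let $d_j(i)$ be the largest value of
$|W(h)-W(h')|$ over such pairs.

Fix $j$ and let $i\to\infty$. The states of $j$-twins differ by $o(1)$,
uniformly over pairs. For $\lambda$, this is because the arguments of $F$
differ by at most $j/|h^i|$ in each coordinate. For $\mu$, it is because both
log-odds lie within a bounded distance of $S(h^i)$, so both beliefs lie within
$o(1)$ of the same point mass.

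Twins face the same payments, and their successors $(h,a,y)$ and $(h',a,y)$ are
$(j+1)$-twins. Thus $\|z^a_h-z^a_{h'}\|\le\beta d_{j+1}(i)$ for each $a$. Since
$\G^a$ is $1$-Lipschitz in $z$ and uniformly continuous, \eqref{eq:W} yields
\[
d_j(i)\le\beta d_{j+1}(i)+o(1).
\]
Put $\bar d_j:=\limsup_i d_j(i)$. Then
$\bar d_1\le\beta^j\bar d_{j+1}\le2\beta^j\|W\|$ for every $j$, so
$\bar d_1=0$. Finally, $(h^i,1,y)$ and $(h^i,2,y)$ are $1$-twins, so
$\|z^2_{h^i}-z^1_{h^i}\|\le\beta d_1(i)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Draw an i.i.d.\ sequence with law $p_*$ in advance, and let the $n$th
innovation reveal its $n$th term. This standard construction leaves the
distribution of play unchanged. Let $\hat p_n$ and $S_n$ be the empirical
distribution and the posterior log-odds given the first $n$ terms. Call $n\ge1$
\textit{good} if $|S_n|>n^{1/4}$, and \textit{bad} otherwise.

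\step{Step 1: learning}
We claim that, almost surely:
\begin{enumerate}
\item[(a)] $D_n:=\min_{q\in Q}\DKL(\hat p_n\|q)\to D_*$;
\item[(b)] the good integers have density one, and along them the distance from
the posterior to $\{\delta_q:q\in Q_*\}$ tends to zero.
\end{enumerate}
The strong law of large numbers gives (a). It also gives
$S_n/n\to\DKL(p_*\|q_L)-\DKL(p_*\|q_H)$. If this limit is nonzero, all large
$n$ are good and the posterior concentrates on the better model, so (b) holds.

If the limit is zero, then $Q_*=Q$, and only the density claim needs proof.
Both possible increments of $S_n$ are nonzero, so zero drift forces
$0<p_*(1)<1$. The number of successes in $n$ trials is then a nondegenerate
binomial variable, which takes any one value with probability $O(n^{-1/2})$.
Since $S_n$ is affine in this number with a fixed nonzero slope, $n$ is bad
with probability $O(n^{-1/4})$. Hence $\sum_{n\text{ bad}}1/n$ has finite
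expectation and is almost surely finite. By Kronecker's lemma, the bad integers
have density zero.

\step{Step 2: incentives}
Fix a realization satisfying (a) and (b). We may assume that it has infinitely
many innovations, since otherwise $\alpha_T\to0$. Let $h^n$ be the history at
which the agent chooses his $(n+1)$th innovation. Then $|h^n|\ge n$,
$S(h^n)=S_n$, and $\lambda(h^n)=nD_n/(\gamma|h^n|)$, which is positive for
large $n$. Suppressing $h^n$ from the notation, optimality of innovation gives
\[
k\le\G(z^2;\mu,\lambda)-g_{q^1}(z^1;\lambda)
\le M(\mu,\lambda;z^2)+\|z^2-z^1\|.
\]
Multiply by $\lambda(h^n)\le\Lambda$ and apply Lemmas \ref{lem:replay} and
\ref{lem:twins}. As $n\to\infty$ along good integers,
\[
\frac{kD_n}{\gamma}\cdot\frac{n}{|h^n|}
\le K(\mu(h^n))+o(1)
\le\max_{q\in Q_*}K(\delta_q)+o(1),
\]
where the last step uses (b) and the continuity of $K$. By (a), it follows that
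$n/|h^n|\le\alpha_*+o(1)$ along good integers.

\step{Step 3: frequency}
Let $N_T=T\alpha_T$ be the number of innovations up to date $T$. For large $T$,
let $n$ be the largest good integer less than $N_T$. Then $|h^n|<T$, and (b)
gives $N_T/n\to1$ as $T\to\infty$. Therefore
\[
\alpha_T\le\frac{N_T}{n}\cdot\frac{n}{|h^n|}\le\alpha_*+o(1).
\]
A path with only finitely many routine periods has $\alpha_T\to1$, which this
bound excludes when $\alpha_*<1$.
\end{proof}

\end{document}
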